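# Piezoresistive anisotropy exponent of percolative granular metals to two-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the percolation threshold the longitudinal and transverse piezoresistive coefficients of a granular metal merge, their relative difference vanishing as $(p-p_c)^\lambda$. We derive this law from the field theory of random resistor networks and find, in $d=6-\epsilon$ dimensions, $\lambda=1+\epsilon/70-50473\,\epsilon^2/9261000+O(\epsilon^3)$. The result follows from a closed two-loop formula for all positive integer moments and all angular harmonics of the bond currents. Its extrapolation to three dimensions suggests $\lambda\approx1$, well above the existing numerical estimates.

PACS numbers: 64.60.Ak, 72.20.Fr, 72.80.Ng

---

A mixture of conducting grains and insulator conducts only if the fraction $p$ of intergrain contacts exceeds a threshold $p_c$, above which the conductivity grows as $\sigma\sim(p-p_c)^t$ [1]. When the contacts are tunnel junctions, as in thick-film resistors, $\sigma$ is very sensitive to strain. A uniaxial strain $e$ changes the conductivity by $-\sigma\Gamma_\parallel e$ along its axis and by $-\sigma\Gamma_\perp e$ across it. From Monte Carlo data on cubic networks, Grimaldi, Ryser, and Strässler [2] concluded that

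$$\chi\equiv\frac{\Gamma_\parallel-\Gamma_\perp}{\Gamma_\parallel}\sim(p-p_c)^\lambda ,\tag{1}$$

with $\lambda=0.7\pm0.1$ for bond dilution and $0.4\pm0.2$ for site dilution. They identified $\lambda$ with the anisotropy exponent of networks with direction-dependent conductances [3–5], and left its precise determination open.

The published information on $\lambda$ is still limited. Square-lattice simulations give $0.819\pm0.011$ [6] and $0.87\pm0.02$ [7]. In three dimensions there are also a numerical estimate $0.3\pm0.1$ [5] and an experimental value near $0.4$ [8]. The only controlled analytic result that we have found in the literature is the mean-field value $\lambda=1$, obtained on the Cayley tree by Straley [9] and extended to piezoresistivity in Ref. [7].

Isotropic transport is much better understood. The field theory of Stephen [10] and of Harris and Lubensky [11] has given the resistance exponent $\phi$ [12,13] and the multifractal exponents $\psi_l$ of the bond currents [14,15] to second order in $\epsilon=6-d$. Those exponents describe the size of the currents, whereas $\lambda$ describes their direction.

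Here we calculate to two loops the exponents that govern size and direction jointly. In particular, we derive Eq. (1) with

$$\boxed{\;\lambda=1+\frac{\epsilon}{70}-\frac{50473}{9261000}\,\epsilon^2+O(\epsilon^3).\;}\tag{2}$$

We borrow the interpretation of Feynman diagrams as resistor networks from Ref. [13], and its use for current moments from Ref. [15]. Operators with spin are familiar in ordinary cubic field theory [16]. The additional difficulty here is that two different flows, of momentum and of electric current, must be followed through the same diagram. The derivation uses the replica method and the perturbative renormalization group (RG), so Eq. (2) has the same status as the known expansions of $t$ and $\phi$.

Consider a hypercubic network whose bonds are present with probability $p$ and have resistance $r\propto\exp\kappa$, where $\kappa$ is proportional to the tunneling distance. A strain along axis 1 leaves the connectivity unchanged. It alters the resistance of a bond with direction $\hat{\mathbf b}$ by

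$$\frac{\delta r_b}{r}=\kappa e\left[\frac1d+Y_2(\hat{\mathbf b})\right],\qquad Y_2(\mathbf k)=k_1^2-\frac{k^2}{d}.\tag{3}$$

The first term rescales all resistances and the second is traceless. Hence $\Gamma_\parallel+(d-1)\Gamma_\perp=\kappa$, and only the second term contributes to $\Gamma_\parallel-\Gamma_\perp$. Site dilution, or a bounded spread of $\kappa$, changes only the bare parameters of the field theory below. We do not treat distributions broad enough to make $t$ nonuniversal.

Let a unit current flow between two connected sites separated by $\mathbf x$, and let $i_b$ be the current in bond $b$. The strain changes the resistance between the sites by $\sum_b\delta r_b\,i_b^2$. This motivates the following moments at $p_c$:

$$M_{n,s}(\mathbf x)=\Big[\sum_b i_b^{\,n}\,Y_s(\hat{\mathbf b})\Big]_{\rm av}\propto Y_s(\hat{\mathbf x})\,|\mathbf x|^{y_{n,s}} .\tag{4}$$

Here $Y_s$ is a homogeneous harmonic polynomial of degree $s$, and the average is over configurations that connect the two sites. The integers $n\ge1$ and $s\ge0$ have an even sum $N=n+s$. Values $s>2$ refer to statistically isotropic networks of grains. In the usual notation $y_{2,0}=\phi/\nu$ and $y_{2l,0}=\psi_l/\nu$, where $\xi\sim|p-p_c|^{-\nu}$ is the correlation length.

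The unstrained network is described by [10,11,13]

$$\mathcal H=\int d^dx\sum_{\vec\theta}\Big[\frac\tau2\varphi^2+\frac12(\nabla\varphi)^2+\frac w2(\nabla_\theta\varphi)^2+\frac g6\varphi^3\Big].\tag{5}$$

Here $\vec\theta$ is a $D$-fold replicated voltage with $D\to0$, $\tau\propto p_c-p$, and $w\propto r$. The variable conjugate to $\vec\theta$ is the replica current $\vec I$, and the mode $\vec I=0$ is excluded.

Let $K_n$ be a homogeneous harmonic polynomial of degree $n$ in replica space. In a fixed configuration, the replicated voltage drop across bond $b$ is an isotropic Gaussian variable with mean proportional to $i_b\vec I$. A harmonic polynomial averages to its value at the mean. Therefore $M_{n,s}$ is generated by inserting $K_n$ of the voltage drop, weighted by $Y_s(\hat{\mathbf b})$ and summed over the bonds present.

An integrated operator with this symmetry needs at least two fields, $n$ derivatives in $\vec\theta$, and $s$ derivatives in $\mathbf x$. Up to integration by parts, only one operator has this minimal content:

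$$\mathcal O_{n,s}=\frac12\int_{\mathbf k}\sum_{\vec I\neq0}K_n(\vec I)\,Y_s(\mathbf k)\,\varphi(\mathbf k,\vec I)\,\varphi(-\mathbf k,-\vec I).\tag{6}$$

All others have higher dimension. Thus $\mathcal O_{n,s}$ renormalizes multiplicatively, and $y_{n,s}$ is its RG eigenvalue.

The choice $K_2=\vec I^{\,2}$ is allowed because its Laplacian $2D$ vanishes in the replica limit. For the same reason it generates no $\vec I$-independent anisotropy, as expected of a perturbation that does not affect connectivity. The Fourier-transformed weight $\exp(-r_\mu\vec I^{\,2}/2)\cos k_\mu$ of a bond along axis $\mu$ contains the term $r_\mu\vec I^{\,2}k_\mu^2/4$. The traceless part of Eq. (3) therefore adds $v\,\mathcal O_{2,2}$ to $\mathcal H$, with $v/w\propto\kappa e$.

Rescaling $\vec\theta$ multiplies $v$ and $w$ by a common factor, so ratios of conductivities depend on them only through $v/w$. Following the RG flow up to the length $\xi$ gives, to first order in $v$,

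$$\frac{\sigma_\mu}{\sigma}=1+A\,Y_2(\hat{\boldsymbol\mu})\,\frac vw\,\xi^{\,y_{2,2}-y_{2,0}} .\tag{7}$$

The amplitude $A$ is nonzero near six dimensions, because it is nonzero at tree level. For $\tau<0$ the saddle point of Eq. (5) is a bounded, nonconstant profile $\Phi(|\vec\theta|)$. The conductivity $\sigma_\mu$ is its stiffness against the twist $\vec\theta\to\vec\theta-\vec E x_\mu$ [10]. Substituting the twisted profile and letting $D\to0$ gives

$$\sigma_\mu\propto\int_0^\infty\frac{d\theta}{\theta}\Big[\Phi'^2+v\,Y_2(\hat{\boldsymbol\mu})\big(\Phi''-\Phi'/\theta\big)^2\Big],$$

and both squares have strictly positive integrals. Since $\Gamma_\parallel\to\kappa/d$, Eq. (7) yields Eq. (1) with

$$\lambda=\nu\,(y_{2,0}-y_{2,2}).\tag{8}$$

To find $y_{n,s}$ we insert $\mathcal O_{n,s}$ into the critical inverse propagator $\Pi(k)\sim k^{2-\eta}$. At lowest order in $\vec I$ the result has the form $K_n(\vec I)Y_s(\mathbf k)\Lambda_{n,s}(k)$. If $\Lambda_{n,s}\sim k^{-2\gamma_{n,s}}$, comparison with $\Pi$ gives

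$$y_{n,s}=2-s-\eta+2\gamma_{n,s}.\tag{9}$$

Assign a Schwinger parameter $\alpha_l$ to each line $l$ of a self-energy diagram $G$, and regard it as a resistance. Let $R$ be the resistance between the external vertices, $j_l$ the line currents for unit total current, and $U$ the determinant of the loop matrix. The momentum in line $l$ is Gaussian with mean $j_l\mathbf k$, so $Y_s$ inserted there averages to $j_l^sY_s(\mathbf k)$.

Each propagator also carries a factor $1-\delta_{\vec I,0}$. A line is thus either conducting, with weight $+1$, or insulating, with weight $-1$ [13]. The conducting lines form a subgraph $H$, which must connect the external vertices and has its own unit currents $i_l^H$. At $D=0$ the Gaussian sums over loop currents have unit normalization and turn $K_n$ into $(i_l^H)^nK_n(\vec I)$. With $F(i,j)=i^nj^s$, we obtain

$$\Lambda_{n,s}=1+\sum_G\frac{c_G\,g^{2L}}{(4\pi)^{Ld/2}}\int\prod d\alpha\;U^{-d/2}e^{-Rk^2}\sum_l\alpha_lW_l,$$

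$$W_l=\sum_H(-1)^{|G\setminus H|}F(i_l^H,j_l).\tag{10}$$

Here $L$ is the number of loops. The symmetry factor is $c_G=1/2$ for each of the three diagrams with $L\le2$.

Two identities hold at every order. For $n\to\infty$, only subgraphs in which $l$ carries the whole current contribute to $W_l$. In $\sum_H(-1)^{|G\setminus H|}$ the remaining subgraphs cancel in pairs differing by the line $l$, so for $s=2$ the weight $W_l$ is this sum times $j_l^2$. Moreover, $\sum_l\alpha_lj_l^2=\sum_l\alpha_li_l^Hj_l=R$. It follows that

$$\Lambda_{\infty,2}=\Lambda_{1,1}=\frac{\partial\Pi}{\partial k^2},\qquad 2\gamma_{\infty,2}=2\gamma_{1,1}=\eta .\tag{11}$$

The consequence $y_{1,1}=1$ expresses the exact relation $\sum_bi_b\hat{\mathbf b}=\mathbf x$ for bonds of unit length.

We now evaluate Eq. (10) in dimensional regularization. Write $\delta=\epsilon/2$, $\bar x=1-x$, $S_k=\sum_{m=1}^k1/m$, and $\langle X\rangle=\int_0^1\bar j\,X(j)\,dj$. We need the integrals

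$$h_k=\langle j^k\rangle=\frac1{(k+1)(k+2)},\qquad h_k'=\langle j^k\ln j\rangle=-(2k+3)h_k^2,$$

$$\tilde h_k=\langle j^k\bar j\rangle=\frac{2h_k}{k+3},\qquad m_k=\langle j^k\ln\bar j\rangle=h_k(1-S_{k+2}),$$

and the differences

$$f(j)=F(j,j)-F(1,j)=j^N-j^s,\qquad \tilde F(i,j)=F(i,j)-F(j,j).$$

Set $u_0=g^2\Gamma(1+\delta)k^{-\epsilon}/(4\pi)^{d/2}$. Integration over the common scale of the $\alpha_l$ gives $\Lambda=1+u_0a(\delta)/\delta+u_0^2b/(2\delta)+\cdots$, so that

$$\gamma=-\frac{d\ln\Lambda}{d\ln k^2}=u_0\,a(\delta)+u_0^2\Big[b-\frac{a(\delta)^2}{\delta}\Big]+\cdots.\tag{12}$$

In the one-loop diagram each line has $W=f(j)$, and

$$a(\delta)=\langle(j\bar j)^{-\delta}f\rangle,\qquad a\equiv a(0)=h_N-h_s .\tag{13}$$

The coefficient $b=b_{\rm I}+b_{\rm II}$ comes from two diagrams. We drop its $O(\delta)$ terms throughout.

In the first two-loop diagram, line 1 joins the external vertices directly. The other branch consists of two lines, of total parameter $\alpha_2$, in series with a bubble formed by lines 3 and 4. Put

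$$\alpha_1=Tz,\quad\alpha_2=T\bar z\bar\omega,\quad\alpha_3=T\bar z\omega/x,\quad\alpha_4=T\bar z\omega/\bar x,$$

with $z,x,\omega\in(0,1)$. Then $U=T(\alpha_3+\alpha_4)$ and $R=Tz\bar z$. The two lines in series supply a factor $\alpha_2$, and

$$b_{\rm I}=\frac12\int dz\,z^{-2\delta}\bar z^{-\delta}\int d\omega\,\bar\omega\,\omega^{\delta-2}\int dx\,(x\bar x)^{1-\delta}\Big[zW_1+\bar z\bar\omega W_2+\frac{2\bar z\omega}{x}W_3\Big].\tag{14}$$

When only line 4 is insulating, the current in the second branch is $\iota=z/(1+\bar zq)$, where $q=\omega\bar x/x$. Using the symmetry between lines 3 and 4 under the integral, we have

$$\begin{aligned}W_1&=-f(\bar z)-2\tilde F(\bar\iota,\bar z),\qquad W_2=-f(z)-2\tilde F(\iota,z),\\ W_3&=f(z)f(x)+F(z,zx)-F(\iota,zx).\end{aligned}$$

The $f$ terms of $W_1$ and $W_2$ involve only beta functions. They contribute

$$\frac1{4\delta}\langle(j\bar j)^{-2\delta}f\rangle+\Big\langle\Big(\frac12+\frac{\ln j}{12}+\frac{\ln\bar j}{6}\Big)f\Big\rangle.\tag{15}$$

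We split the $\tilde F$ terms at a small value $q=q_0$. For $q<q_0$ one has $i-j\simeq\pm j\bar jq$, with the upper sign for line 1. The poles of the two lines cancel. Their weights differ by the factors $j^\delta$ and $\bar j^{\delta}$, which leaves

$$-\frac n3\big\langle j^N\bar j\ln(j/\bar j)\big\rangle=-\frac n3\tilde h_N\Big(S_N-\frac32\Big).\tag{16}$$

For $q>q_0$ we set $\delta=0$. Integrating over $x$ at fixed $q$ turns the measures $x\bar x\,\bar\omega\,\omega^{-2}dx\,d\omega$ of line 1 and $x\bar x\,\bar\omega^2\omega^{-2}dx\,d\omega$ of line 2 into

$$\frac{2+3q}{6(1+q)^2}\,\frac{dq}{q^2}\qquad\text{and}\qquad\frac{1}{3(1+q)}\,\frac{dq}{q^2}.$$

Here $1+q=i\bar j/(j\bar i)$ for line 1 and its reciprocal for line 2. In both cases $|dq|/q^2=j\bar j\,|di|/(i-j)^2$. The contribution is $\iint\mathcal K_{\rm I}\tilde F\,di\,dj$ over the unit square, with

$$\mathcal K_{\rm I}=\begin{cases}-\dfrac{i\,\bar j^{3}}{3\bar i\,(j-i)^2},& i<j,\\[3mm]-\dfrac{j^2\,\bar i\,(3i\bar j-j\bar i)}{6i^2(i-j)^2},& i>j.\end{cases}\tag{17}$$

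The cutoff is symmetric about $i=j$ as $q_0\to0$, so the integral is a principal value.

The product $f(z)f(x)$ in $W_3$ factorizes and gives $a(\delta)^2/\delta-a^2-a(h_N'-h_s')$. The other two terms of $W_3$ have a finite sum, which we evaluate at $\delta=0$ with a cutoff $\omega>\omega_0$. In the last term we substitute $i=\iota$, $j=zx$, and $z=i+\zeta\,\bar i(i-j)/i$. The domain becomes $0<j<i<1$, $0<\zeta<1$, and

$$\bar z\bar x\,\frac{\bar\omega}{\omega}\,dz\,dx\,d\omega=\frac{\bar i(i-j)}{i^2}\,\frac{\bar\zeta}{\zeta}\,di\,dj\,d\zeta .$$

The term $F(z,zx)$ has the same measure if we put $i=z$ and $\zeta=\omega$. The two terms differ only in their cutoffs, $\zeta>\omega_0i^2/j$ and $\zeta>\omega_0$. Their sum is therefore

$$\iint_{j<i}\frac{\bar i(i-j)}{i^2}\,\ln\frac{i^2}{j}\,F\,di\,dj=h_N'h_s-h_Nh_s'.$$

Altogether $W_3$ contributes

$$\frac{a(\delta)^2}{\delta}-a^2-h_Nh_N'+2h_sh_N'-h_sh_s'.\tag{18}$$

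The second two-loop diagram is a Wheatstone bridge. Its arms are lines 1, 3 and lines 2, 4, and line 5 runs from the middle of the first arm to the middle of the second. Guided by the star–triangle transformation of lines 1, 2, 5, we put

$$\alpha_l=T\omega x_l\ \ (l=1,2,5),\qquad\alpha_3=T(\bar z-\omega x_1x_5),\qquad\alpha_4=T(z-\omega x_2x_5).$$

Here $x_1+x_2+x_5=1$ and $0<\omega<\omega_m=\min(\bar z/x_1,z/x_2)/x_5$. With $c=x_2/\bar x_5$, one finds

$$U=\omega T^2,\quad R=T(\omega x_1x_2+z\bar z),\quad j_1=x_2+x_5z,\quad j_5=\bar x_5(c-z).$$

The four outer lines are equivalent, so

$$b_{\rm II}=\frac12\int dx_1dx_2\,dz\int_0^{\omega_m}d\omega\,\omega^\delta(\omega x_1x_2+z\bar z)^{-2\delta}\,(4x_1W_1+x_5W_5).\tag{19}$$

We group the subgraphs $H$ by their current-carrying part. The whole bridge has weight $+1$, and each subgraph with one line removed has weight $-1$. Each arm has weight $+2$, and each of the two paths through line 5 has weight $+1$.

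By the symmetries of the bridge, $W_5$ may be replaced by

$$F(j_5,j_5)-2F(x_2,j_5)-2F(-x_1,j_5)+F(1,j_5)+F(-1,j_5).$$

Its integral is finite. Since $N$ is even, we may restrict it to $z<c$ and double the result. In this region the $\omega$ integration leaves the measure $(z/c)\,dx_5\,dc\,dz$. The moments of $j_5^k$, $x_2^nj_5^s$, and $x_1^nj_5^s$ are respectively $h_k^2$, $h_Nh_s$, and $h_sB(n+1,s+2)/(N+1)$, where $B$ is the beta function. Line 5 therefore contributes

$$a^2+X_{n,s},\qquad X_{n,s}=(-1)^sh_s\Big[h_s-\frac{2B(n+1,s+2)}{N+1}\Big].\tag{20}$$

For line 1, write $j=j_1$. Then

$$W_1=-2f(j)-\sum_{m=3,4,5}\tilde F(i^{(m)},j),$$

where $i^{(m)}$ is the current in line 1 when line $m$ is removed:

$$i^{(3)}=x_2,\qquad i^{(4)}=x_2+x_5,\qquad i^{(5)}=\frac{z+c\,\omega\bar x_5^2}{1+\omega\bar x_5^2}.$$

Only the $f$ term has a pole, which comes from $x_5\to0$. At fixed $j$ we have $x_1=\bar j-x_5\bar z$ and $x_2=j-x_5z$, and we split the integral at a small value $x_5=x_0$. Below $x_0$, $z\bar z$ is negligible against $\omega x_1x_2$. The density of $j$, including the weight $x_1$, is then

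$$\frac{\bar j\,(j\bar j)^{-2\delta}\,x_0^\delta}{\delta(1-\delta)(2-\delta)}.$$

Above $x_0$ we set $\delta=0$ and obtain

$$\int_j^1dz\int_{x_0}^{j/z}\frac{\bar z\,dx_5}{x_5}+\int_0^jdz\int_{x_0}^{\bar j/\bar z}\frac{z\,x_1\,dx_5}{x_2x_5}=\frac{\ln j}2+\frac{\bar j}2\ln\frac{\bar j}{x_0}+\frac{3\bar j}4 .$$

The $f$ term carries the factor $-4$ in Eq. (19), so it contributes

$$-\frac2\delta\langle(j\bar j)^{-2\delta}f\rangle-\int_0^1dj\,\big(6\bar j+2\ln j+2\bar j\ln\bar j\big)f(j).\tag{21}$$

The $\tilde F$ terms contribute $-2\iint(\rho_3+\rho_4+\rho_5)\tilde F\,di\,dj$, where $\rho_m(i,j)$ is the joint density of $i^{(m)}$ and $j$ under the measure $x_1\,dx_1dx_2\,dz\,d\omega$. Put $i_-=i^{(3)}$ and $i_+=i^{(4)}$, so that $i_-<j<i_+$. After the $\omega$ integration the measure is

$$\min\Big\{i_+-j,\ \frac{\bar i_+(j-i_-)}{i_-}\Big\}\,\frac{di_-\,di_+\,dj}{(i_+-i_-)^3}.$$

The first entry is the smaller one when $i_-\bar j<j\,\bar i_+$. Integrating out $i_+$ or $i_-$ gives

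$$\rho_3=\frac{\bar j^{2}}{2\bar i(j-i)}\quad(i<j),\qquad\rho_4=\frac{\bar i\,j(2i-j)}{2i^2(i-j)}-\frac{\bar i\,j}{i^3}(i+\ln\bar i)\quad(i>j).\tag{22}$$

Each vanishes on the other side of the diagonal.

For $i=i^{(5)}$ the measure is $\bar c\,(c-i)^{-2}dc\,dz\,di\,dj$, with $i$ and $j$ between $z$ and $c$. If $z<c$, the condition $\omega<\omega_m$ reduces to $z>i(c-j)/(c-i)$. This forces $i<j<c$ and confines $z$ to an interval of length $i(j-i)/(c-i)$. If $z>c$, reflection gives $c<j<i$ and an interval of length $\bar i(i-j)/(i-c)$. Integration over $c$ yields

$$\rho_5=\frac{i\,\bar j^{2}}{2\bar i(j-i)}\quad(i<j),\qquad\rho_5=\frac{\bar i\,j(2i-j-ij)}{2i^2(i-j)}\quad(i>j).\tag{23}$$

The two diagrams can now be combined. Let $x=\min(i,j)/\max(i,j)$. The total kernel $\mathcal K=\mathcal K_{\rm I}-2(\rho_3+\rho_4+\rho_5)$ is

$$\mathcal K=-\frac{j\bar j^{2}}{3(j-i)^2}-\frac{\bar j(2+3j)}{3(j-i)}+\frac{5\bar j}{3\bar i}\qquad(i<j),$$

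$$i\,\mathcal K=-\frac{\bar i^{2}x^3}{3\bar x^2}-\frac{\bar i^{2}x^2}{\bar x}-\frac{\bar i\,x(8-5x)}{2\bar x}+\frac{2\bar i\,x}{i}(i+\ln\bar i)\qquad(i>j).$$

We impose the principal value through $x<1-x_0$ and write $\ell=1-\ln x_0$. As $x_0\to0$,

$$\int_0^{1-x_0}\frac{1-x^k}{\bar x}\,dx\simeq S_k,\qquad\int_0^{1-x_0}\frac{1-x^k}{\bar x^2}\,dx\simeq k(\ell-S_k).$$

The region $i<j$ contributes to $\iint\mathcal K\tilde F\,di\,dj$ the amount

$$\frac n3\tilde h_N(\ell-S_n)+\Big(\frac53h_N-\tilde h_N\Big)S_n+\frac53\Big[h_s(S_{N+1}-S_n)+m_N-\frac1{(s+2)(N+2)}\Big].$$

With $\Delta_k=S_{N+k}-S_{s+k}$, the region $i>j$ contributes

$$-\frac{\tilde h_N}3\big(n\ell-NS_{N+2}+sS_{s+2}\big)-h_N\Big(4\Delta_1-\frac52\Delta_2\Big)+\frac{2n(m_{N-1}+h_N)}{(s+2)(N+2)}.$$

The cutoff cancels. Adding Eq. (16), we get

$$\begin{aligned}J_{n,s}={}&\frac s3\tilde h_N(S_n+\Delta_2)+\frac{n(3N+4)}3h_N^2+h_N\Big(S_n-4\Delta_1+\frac52\Delta_2\Big)\\&+\frac53\big[h_s(S_{N+1}-S_n)+m_N\big]+\frac{2n(m_{N-1}+h_N)-5/3}{(s+2)(N+2)}.\end{aligned}\tag{24}$$

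Together with Eqs. (15), (18), (20), and (21), this gives

$$b-\frac{a(\delta)^2}\delta=-\frac7{4\delta}\langle(j\bar j)^{-2\delta}f\rangle+C_{n,s},\tag{25}$$

where

$$\begin{aligned}C_{n,s}&=P_N-P_s+\big(2h_sh_N'-h_Nh_N'-h_sh_s'\big)+X_{n,s}+J_{n,s},\\ P_k&=\frac{11}6h_k(S_{k+2}-4)+\frac{h_k'}{12}+\frac2{(k+1)^2}.\end{aligned}\tag{26}$$

For every $n$ and $s$, the pole in Eq. (25) is removed by the same running coupling $u=u_0-7u_0^2/(4\delta)$, as renormalizability requires. Up to terms of third order in $u$ and $\delta$, Eq. (12) becomes

$$\gamma_{n,s}=au+C_{n,s}u^2-\langle f\ln(j\bar j)\rangle\Big(\delta u-\frac74u^2\Big).$$

The last bracket is $-du/d\ln k^2$ to this order, so it vanishes at the fixed point $u_*$.

Equation (26) gives $C_{\infty,2}=37/432$, and Eq. (11) then reads $\eta=-u_*/6+37u_*^2/216$. The known percolation exponent $\eta=-\epsilon/21-206\epsilon^2/9261+O(\epsilon^3)$ [17] fixes

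$$u_*=\frac27\epsilon+\frac{671}{3087}\epsilon^2+O(\epsilon^3),$$

which is the usual minimal-subtraction value [18]. We arrive at the general result

$$\boxed{\;y_{n,s}=2-s+\Big(2h_N-2h_s+\frac16\Big)u_*+\Big(2C_{n,s}-\frac{37}{216}\Big)u_*^2+O(\epsilon^3).\;}\tag{27}$$

TABLE I. Values of Eqs. (13) and (26). The first five rows can be compared with known results.

| $(n,s)$ | $a$ | $C_{n,s}$ | Quantity determined |
|---|---|---|---|
| $(\infty,0)$ | $-1/2$ | $47/48$ | $1/\nu$ |
| $(\infty,1)$ | $-1/6$ | $73/432$ | crossover to directed percolation |
| $(\infty,2)$ | $-1/12$ | $37/432$ | $\eta$ |
| $(1,1)$ | $-1/12$ | $37/432$ | $y_{1,1}=1$ |
| $(2,0)$ | $-5/12$ | $319/432$ | $\phi/\nu$ |
| $(2,2)$ | $-1/20$ | $2363/36000$ | $(\phi-\lambda)/\nu$ |

Table I provides several checks. In its first three rows, $2au+2Cu^2$ reproduces the Wilson functions $\gamma_\tau$, $\gamma_v$, and $\gamma$ in Eqs. (4.1)–(4.3) of Ref. [18]. The fourth row obeys the exact identity (11), which was not imposed on it and which tests the joint dependence of the kernels on $i$ and $j$. The fifth gives the known expansion $\phi=1+\epsilon/42+4\epsilon^2/3087$ [12,13]. More generally, for $s=0$ Eq. (26) reduces to

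$$C_{n,0}=\frac{47}{48}+h_n\Big[\frac5{12}-\frac43S_n-\frac{11}{4(n+1)}-\frac7{4(n+2)}-h_n'\Big],$$

which reproduces the two-loop exponents $\psi_{n/2}$ of Stenull and Janssen [15] for all even $n$.

For the piezoresistive case $n=s=2$, the five terms of Eq. (26) are

$$C_{2,2}=-\frac{17}{1080}+\frac{43}{576}+\frac{523}{216000}+\frac{23}{3600}-\frac1{480}=\frac{2363}{36000}.$$

Hence

$$y_{2,2}=\frac{u_*}{15}-\frac{2161}{54000}u_*^2+O(\epsilon^3)=\frac{2\epsilon}{105}+\frac{51973}{4630500}\epsilon^2+O(\epsilon^3).\tag{28}$$

By Eq. (8), $\lambda=\phi-\nu y_{2,2}$. Inserting $\nu=1/2+5\epsilon/84+O(\epsilon^2)$ gives Eq. (2).

The expansion can be used to test scaling relations. The relation $\lambda=t-\beta_B$, where $\beta_B$ is the exponent of the backbone fraction, was proposed for two dimensions [6]. With $t=(d-2)\nu+\phi$, $\beta_B=\nu(d-D_B)$, and the backbone dimension $D_B=2+\epsilon/21+O(\epsilon^2)$ [15], it would give $\lambda=1+\epsilon/21+O(\epsilon^2)$. It therefore cannot hold in general dimension.

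At first order one has $\nu y_{2,2}=\psi_2-1$, which might suggest that $\lambda$ is fixed by the noise exponent $\psi_2$. The two-loop result shows this to be a coincidence, since

$$\lambda-(1+\phi-\psi_2)=-\frac{373}{52920}\,\epsilon^2+O(\epsilon^3).$$

The second-order term also reverses the trend with dimension. The first-order term alone makes $\lambda$ grow as $d$ decreases, although the planar simulations give $\lambda<1$. Equation (2), evaluated as it stands, gives $\lambda=1.01$, $1.01$, $0.99$, and $0.97$ for $d=5$, $4$, $3$, and $2$.

These numbers are extrapolations without controlled errors. The $[1/1]$ Padé approximant gives $1.02$ for both $d=3$ and $d=2$, and in two dimensions the truncated series exceeds the simulations [6,7] by $0.10$–$0.15$. An error of that size in three dimensions would still leave $\lambda$ above the reported values $0.3$–$0.7$. We cannot exclude large higher-order terms, but the comparison suggests that those values are effective exponents. A simulation of $M_{2,2}$ at $p_c$ could decide the question. Equation (28) gives $y_{2,2}\approx0.16$ for $d=3$, whereas $\lambda=0.3$–$0.7$, with $t/\nu\simeq2.28$ and $\nu\simeq0.88$ [19], would require $y_{2,2}$ between about $0.5$ and $0.9$.

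To summarize, the decay of the piezoresistive anisotropy at the percolation threshold is governed by a single spin-two operator, whose dimension we have calculated to two loops as part of the family (27). For experiments it is convenient to eliminate $p-p_c$, as proposed in Ref. [2], which gives $\chi\sim\sigma^{\lambda/t}$. With $t\simeq2$ and the extrapolated value $\lambda\approx1$, we expect approximately $\chi\propto\sigma^{1/2}$ in three-dimensional composites with universal transport. This can be tested on a series of thick-film resistors without knowing their critical concentration.

---

[1] S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

[2] C. Grimaldi, P. Ryser, and S. Strässler, J. Appl. Phys. **92**, 1981 (2002); arXiv:cond-mat/0203557.

[3] B. I. Shklovskii, Phys. Status Solidi (b) **85**, K111 (1978).

[4] C. J. Lobb, D. J. Frank, and M. Tinkham, Phys. Rev. B **23**, 2262 (1981).

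[5] A. K. Sarychev and A. P. Vinogradoff, J. Phys. C **12**, L681 (1979); **16**, L1073 (1983).

[6] S. Mukhopadhyay and M. Sahimi, J. Stat. Phys. **74**, 1301 (1994). We quote its results from Ref. [7].

[7] C. Grimaldi, T. Maeder, P. Ryser, and S. Strässler, Phys. Rev. B **67**, 014205 (2003); arXiv:cond-mat/0211133.

[8] F. Carmona and A. El Amarti, Phys. Rev. B **35**, 3284 (1987). We quote this value and that of Ref. [5] from F. Semeriyanov, M. Saphiannikova, and G. Heinrich, arXiv:0903.3111.

[9] J. P. Straley, J. Phys. C **13**, 4335 (1980).

[10] M. J. Stephen, Phys. Rev. B **17**, 4444 (1978).

[11] A. B. Harris and T. C. Lubensky, Phys. Rev. B **35**, 6964 (1987).

[12] T. C. Lubensky and J. Wang, Phys. Rev. B **33**, 4998 (1986).

[13] O. Stenull, H. K. Janssen, and K. Oerding, Phys. Rev. E **59**, 4919 (1999); arXiv:cond-mat/9812413.

[14] Y. Park, A. B. Harris, and T. C. Lubensky, Phys. Rev. B **35**, 5048 (1987).

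[15] O. Stenull and H. K. Janssen, Phys. Rev. E **63**, 036103 (2001); arXiv:cond-mat/0007129.

[16] See, for example, V. M. Braun and A. N. Manashov, Eur. Phys. J. C **73**, 2544 (2013); arXiv:1306.5644.

[17] O. F. de Alcantara Bonfim, J. E. Kirkham, and A. J. McKane, J. Phys. A **14**, 2391 (1981).

[18] H. K. Janssen and O. Stenull, Phys. Rev. E **62**, 3173 (2000); arXiv:cond-mat/0003283.

[19] D. B. Gingold and C. J. Lobb, Phys. Rev. B **42**, 8220 (1990).
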